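\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal E}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\tr}{{\rm tr}\,}
\begin{document}

\title{Many-mouth wormholes in vacuum Brans-Dicke theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the vacuum Brans-Dicke theory admits a static wormhole which is free of singularities, is asymptotically flat at every end, and has at one end the $1/r$ field of an ordinary star of positive mass, if and only if $\omega<-3/2$ and $\omega\neq-2$. For $\omega<-2$, which includes all the negative values allowed by solar system observations, such a wormhole must have more than two ends. It is constructed by joining Ellis-Bronnikov necks at an equilibrium of point charges. The same construction gives any prescribed mass and scalar charge. Among the solutions is a wormhole of one solar mass with a kilometre-sized throat which a human traveler can cross in minutes.
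\end{abstract}

PACS numbers: 04.20.Gz, 04.20.Ex, 04.50.Kd

\section{Introduction}
Morris and Thorne \cite{MT} laid down what a wormhole must satisfy if a traveler is to pass through it, and found that in general relativity the throat requires exotic matter. In the Brans-Dicke (BD) theory \cite{BD} the scalar part of the gravitational field can hold a throat open with no matter present. Throats in the spherically symmetric vacuum solutions of the theory were found by Agnese and La Camera \cite{AL} and by Nandi, Islam and Evans \cite{NIE}. Bhadra and Sarkar \cite{BS} added a requirement of physical viability: to order $1/r$ the field must be that of ordinary gravitating matter. They concluded that viable traversable wormholes exist when the coupling constant obeys $\omega<-3/2$, $\omega\neq-2$, the geometry being of Brans class II for $-2<\omega<-3/2$ and of class I for $\omega<-2$. They also estimated that, at the observationally allowed values of $\omega$, a human passage would need a mass above $5\times10^{12}M_\odot$ and an impracticable length of time.

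The existence of a throat, however, does not ensure that there is a regular region behind it. The far side of the class I throat is not asymptotically flat, and for large $|\omega|$ it ends in a curvature singularity (see \cite{BSS,FHB}). The spherical wormholes which are regular throughout are those of class II, that is, the Ellis-Bronnikov solutions \cite{EB} written in the Jordan frame \cite{BSS,BILN}. They exist for every $\omega<-3/2$, but their scalar charge exceeds their mass in the Einstein frame. Yazadjiev \cite{Y} proved this inequality for all static wormholes with two ends, without any symmetry (see also \cite{NMT}). As we recall in section 2, it is compatible with the field of a star only for $-2<\omega<-3/2$, a range excluded by the Cassini experiment \cite{Cas}.

Wormholes with more ends have been studied in axial symmetry. Superpositions of aligned necks were considered in \cite{Cl,EKS}. Cl\'ement \cite{Cl} observed that charges of both signs can balance one another in one sheet, but showed that the superposed solution is then conical in other sheets. Makita {\it et al} \cite{Mak} obtained regular solutions with an even number of ends. These are built from a single harmonic function, and are therefore subject to the same restriction on mass and charge. To our knowledge no regular and viable vacuum wormhole has been found for any $\omega<-2$.

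In this article we prove that such wormholes exist for all $\omega<-2$. More generally, for every $\omega<-3/2$ the mass and the scalar charge at one end of a regular wormhole can be prescribed arbitrarily. The solutions have many mouths, which do not lie on a common axis, and two independent harmonic potentials. They are exact, though not in closed form. The idea of joining small necks subject to a balancing condition comes from the theory of minimal and constant mean curvature surfaces \cite{Kap,Tr}; in particular Traizet \cite{Tr} balances a polygon of necks against a central one. Gluing has also been used to produce wormholes in initial data \cite{IMP}, where no equilibrium is required.

Section 2 defines regularity and viability and derives the restrictions which they place on $\omega$. The wormholes are constructed in section 3, and their usability is examined in section 4. Section 5 discusses the results and their limitations.

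\section{Physically viable static vacuum solutions of the BD theory}
We take $G=c=1$ and signature $(-,+,+,+)$. The vacuum action is
\begin{equation}
\frac1{16\pi}\int d^4x\sqrt{-g}\left(\varphi R-\frac\omega\varphi\, g^{\mu\nu}\varphi_{,\mu}\varphi_{,\nu}\right),
\end{equation}
and we assume $\varphi>0$ throughout. The metric $\varphi g_{\mu\nu}$ obeys the Einstein equations with the minimally coupled massless field $\ln\varphi$ as source. A static solution without horizons can be written as
\begin{equation}\label{metric}
ds^2=\varphi^{-1}\left(-e^{2U}dt^2+e^{-2U}h_{ab}\,dx^adx^b\right),
\end{equation}
where $h$ is a metric on a three-manifold $\Sigma$. The field equations then take the familiar form
\begin{equation}\label{static}
\Ric(h)=2\,dU^2+\left(\omega+\tfrac32\right)(d\ln\varphi)^2,\qquad \Delta_hU=\Delta_h\ln\varphi=0 .
\end{equation}

By a {\it regular wormhole} we mean a smooth solution on a connected $\Sigma$ without boundary which, outside a compact set, consists of a finite number, at least two, of asymptotically flat ends. On each end $h_{ab}=\delta_{ab}+O(r^{-1-\epsilon})$ for some $\epsilon>0$, and $U$ and $\ln\varphi$ have the form ${\rm const}+{\rm const}/r+O(r^{-1-\epsilon})$, with corresponding decay of two derivatives. The spatial metric is complete and $-g_{00}$ lies between positive constants. Conservation of energy then bounds the tangent of every geodesic, so the spacetime is geodesically complete.

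One end, which we call the home end, represents our universe. There we normalize $U\to0$, $\varphi\to1$, and define the mass $M$ and the scalar charge $S$ by
\begin{equation}
g_{00}=-1+\frac{2M}r+\dots,\qquad \varphi=1+\frac Sr+\dots .
\end{equation}
It follows that $U=(S/2-M)/r+\dots$ and $g_{ab}=[1+2(M-S)/r]\,\delta_{ab}+\dots$. We call the solution {\it viable} if it satisfies the matching condition of \cite{BS},
\begin{equation}\label{viable}
M>0,\qquad (\omega+2)S=M .
\end{equation}
This relation holds outside any weakly gravitating body, and gives the usual post-Newtonian parameter $\gamma=1-S/M=(\omega+1)/(\omega+2)$. It cannot hold for $\omega=-2$.

A regular wormhole cannot have $\Ric(h)\ge0$. Indeed, by Bishop's theorem \cite{Pet}, a ball of radius $R$ in a complete three-manifold of nonnegative Ricci curvature has volume at most $4\pi R^3/3$, whereas for large $R$ each end alone contributes asymptotically that much. By Eq.~(\ref{static}) there is thus no regular wormhole for $\omega\ge-3/2$, in agreement with the known no-go theorem \cite{BrS}.

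From now on let $\omega<-3/2$, and put
\begin{equation}
b=\sqrt{-(2\omega+3)},\qquad \psi=\tfrac12 b\ln\varphi,\qquad \Phi=(\psi,U).
\end{equation}
We give the plane of values of $\Phi$ the inner product $\langle\Phi,\Phi'\rangle=\psi\psi'-UU'$, and call a vector $q$ timelike if $\langle q,q\rangle>0$. Equations (\ref{static}) become
\begin{equation}\label{sigma}
E_{ab}\equiv\Ric_{ab}(h)+2\langle\partial_a\Phi,\partial_b\Phi\rangle=0,\qquad \Delta_h\Phi=0 .
\end{equation}
At the home end $\Phi=Q/r+\dots$, with the charge vector $Q=(bS/2,\;S/2-M)$. For a viable solution one finds
\begin{equation}\label{Qstar}
\langle Q,(b,1)\rangle=M-(\omega+2)S=0,\qquad \langle Q,Q\rangle=-\frac{2\omega+3}{2\omega+4}\,M^2 .
\end{equation}

For each timelike $q=an$, where $a>0$ and $\langle n,n\rangle=1$, Eqs.~(\ref{sigma}) have the Ellis-Bronnikov solution \cite{EB}
\begin{equation}\label{neck}
h=\left(1+\frac{a^2}{4|x|^2}\right)^2dx^2,\qquad \Phi=n\vartheta,\qquad \vartheta=2\arctan\frac a{2|x|},
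\end{equation}
on ${\mathbb R}^3\setminus\{0\}$. We call it the {\it neck} of charge $q$. Its near end is $|x|\to\infty$, where $Q=q$. Its far end is $|x|\to0$, with the inverted coordinates $a^2x/4|x|^2$. The sphere $|x|=a/2$ will be called its throat.

Suppose now that the values of $\Phi$ on a regular wormhole lie on a line, $\Phi=vf$ with a constant vector $v$. This is automatic when there are two ends, because some linear combination of $\psi$ and $U$ then tends to zero at both ends, and vanishes by the maximum principle. We have $\Ric(h)=-2\langle v,v\rangle df^2$, so $v$ must be timelike, and hence $\langle Q,Q\rangle\ge0$. This is the inequality of \cite{Y} in the form we need. By Eq.~(\ref{Qstar}) it excludes viability for $\omega<-2$. For $-2<\omega<-3/2$ the required $Q$ is timelike and a single neck suffices.

Thus {\it a viable regular wormhole with two ends exists only for $-2<\omega<-3/2$. For $\omega<-2$ it must have at least three ends and two independent potentials.}

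\section{Many-mouth wormholes}
Every neck has a timelike charge, but a sum of future and past directed timelike vectors can be any vector at all. We therefore let several necks open into the home end, each leading to a far end of its own. The mouths act on one another and have to be placed in equilibrium.

A {\it configuration} consists of distinct points $p_1,\dots,p_I\in{\mathbb R}^3$ with timelike charges $q_i=a_in_i$. The force on the $i$th point is
\begin{equation}\label{force}
F_i=\sum_{j\ne i}\langle q_i,q_j\rangle\frac{p_i-p_j}{|p_i-p_j|^3}.
\end{equation}
We assume that a finite group ${\cal G}\subset O(3)$ permutes the points and preserves their charges, and that every $p_i$ lies on at least two mirror planes of ${\cal G}$. The stabilizer ${\cal G}_i$ of $p_i$ then fixes no nonzero axial vector. Let $V_i$ be the space of ordinary vectors fixed by ${\cal G}_i$; it contains $F_i$.

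Consider a smooth family of such configurations, with parameters $s$ and fixed stabilizers, and let
\begin{equation}
\Gamma(s)=\Big(F_i\in V_i\ \hbox{for one $i$ in each orbit};\ \ \sum_jq_j\Big).
\end{equation}
We call $s_*$ a {\it nondegenerate equilibrium} if all the forces vanish there and the derivative of $\Gamma$ at $s_*$ is invertible. In sections 3.1--3.4 we prove the following statement.

\medskip
\noindent (A) {\it Let $s_*$ be a nondegenerate equilibrium. For every sufficiently large $D$ there is a regular wormhole with $I+1$ ends, with mouths at mutual distances of order $D$, whose charge at the home end is exactly $\sum q_i(s_*)$. As $D\to\infty$ the solution around the $i$th mouth converges, in $C^4$ on compact sets, to the neck of charge $q_i(s_*)$.}
\medskip

We use a weight $\rho$ which is bounded below by a positive constant and is comparable to the radius on each end. For a tensor $T$ put
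\begin{equation}
\|T\|_{m,\tau}=\sup\rho^\tau\Big(\sum_{j\le m}\rho^j|\nabla^jT|+\rho^{m+1/2}[\nabla^mT]_{1/2}\Big),
\end{equation}
where the H\"older seminorm is taken over a ball whose radius is a small fixed multiple of $\rho$. The notation $T=O(g)$ means that the whole bracket is at most $Cg$, for the number of derivatives in use. Constants are independent of $D$ and of $s$ in a small closed ball about $s_*$. Two standard facts of linear theory will be needed \cite{lin}.

(i) On a complete three-manifold with finitely many asymptotically flat ends, and for $0<\tau<1$, the Laplacian $\Delta=\nabla^a\nabla_a$ on tensors is an isomorphism between the spaces normed by $\|\cdot\|_{m+2,\tau}$ and $\|\cdot\|_{m,\tau+2}$. Terms of order $j=0,1$ whose coefficients are $O(r^{j-2-\epsilon})$ are compact perturbations, and so give a Fredholm operator of index zero. The same holds for fields invariant under a finite group of symmetries.

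(ii) If $v=o(r)$ outside a Euclidean ball, and its flat Laplacian obeys $\Delta_0v=O(r^{-3-\epsilon})$ with $0<\epsilon<1$, then $v=v_0+v_1/r+O(r^{-1-\epsilon})$ with constants $v_0,v_1$.

\subsection{Static perturbations of a single neck}
Write Eqs.~(\ref{sigma}) as $\cE(h,\Phi)\equiv(-2E,\Delta_h\Phi)=0$. For perturbations $u=(k,\eta)$ of $(h,\Phi)$ define the pairing
\begin{equation}\label{pair}
(u,u')=\int\left(\tfrac12\,k^{ab}k'_{ab}-\tfrac14\,\tr k\;\tr k'-4\langle\eta,\eta'\rangle\right)dv_h ,
\end{equation}
whose integrand is a nondegenerate bilinear form. The first variation of $\int\tr E\,dv_h$ is $(\cE,u)$. Hence the linearization $\cE'$ at a solution is formally symmetric for this pairing. Let
\begin{equation}
\beta(k)={\rm div}\,k-\tfrac12d\,\tr k,\qquad \cB(u)=\beta(k)+4\langle\eta,d\Phi\rangle,\qquad P=\Delta+\Ric .
\end{equation}
For arbitrary $(h,\Phi)$, the contracted Bianchi identity, commutation of derivatives and integration by parts give respectively
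\begin{equation}\label{bianchi}
\cB(\cE)=0,\qquad \beta(\cL_Xh)=PX,\qquad \big(u,\cL_X(h,\Phi)\big)=-\int\cB(u)\cdot X\,dv_h ,
\end{equation}
the last for $u$ of compact support. We fix the gauge by the method of DeTurck \cite{DeT}, setting
\begin{equation}\label{L}
Lu=\cE'u+(\cL_{\beta(k)}h,0)=\Delta u+{\rm Riem}*k+d\Phi*\nabla u+\nabla^2\Phi*k ,
\end{equation}
where $*$ denotes contractions with numerical coefficients. The added term pairs with $u'$ to give $-\int\beta(k)\cdot\beta(k')$, so $L$ too is formally symmetric at a solution.

We now find the solutions of $Lu=0$ on a neck which are $O(r^{-2/3})$ at both ends and invariant under ${\cal G}_i$. By scaling take $a=1$. With $l=|x|-1/(4|x|)$ the neck is
\begin{equation}
h=dl^2+r^2\sigma,\qquad r^2=l^2+1,\qquad \vartheta'=-r^{-2},
\end{equation}
where $\sigma$ is the metric of the unit sphere. Since $\Ric\le0$, a solution of $P\xi=0$ has $\Delta|\xi|^2\ge0$, so $P$ has no decaying kernel. By Eqs.~(\ref{bianchi}), $Lu=0$ implies $P\beta(k)=0$. Therefore $\beta(k)=0$ and $\cE'u=0$. The component of $\eta$ orthogonal to $n$ is then harmonic and decays, so it vanishes.

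By (i) the full kernel of $L$ is a finite-dimensional representation of $O(3)$. It is thus enough to treat one spherical harmonic $Y$ of degree $\ell$ and one parity at a time, in the manner of Regge and Wheeler \cite{RW}. An even perturbation has the form
\begin{equation}
k=2AY\,dl^2+2B\,dl\,dY+2r^2\left(HY\sigma+J\,\nabla_\sigma^2Y\right),\qquad \eta=fYn ,
\end{equation}
where $\nabla_\sigma^2$ is the Hessian on the sphere and $A,\,B/r,\,H,\,J,\,f$ are $O(r^{-2/3})$. For the pure gauge perturbation generated by $X=X_1Y\partial_l+X_2\,{\rm grad}_\sigma Y$,
\begin{equation}\label{gauge}
(A,B,H,J,f)=\left(X_1',\ X_1+r^2X_2',\ X_1r'/r,\ X_2,\ X_1\vartheta'\right).
\end{equation}
When $A=B=J=0$ the spheres of constant $l$ are umbilic, with principal curvature $r'/r+H'Y$. The Codazzi equation gives $-H'dY$ for the mixed components of the Ricci tensor. The mixed components of $E=0$, followed by the scalar equation, then yield
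\begin{equation}\label{master}
H'=2\vartheta'f,\qquad (r^2f')'=\left[\ell(\ell+1)-4r^{-2}\right]f .
\end{equation}

{\it Even modes with $\ell\ge2$.} We remove $J$ and $B$ by a field $X=O(r^{1/3})$, which preserves the decay. The trace-free angular part of the Ricci tensor is now that of $-A\nabla_\sigma^2Y$, so $A=0$. The bracket in Eq.~(\ref{master}) is positive, and the maximum principle gives $f=0$. Then $H$ is constant and hence zero.

{\it Even modes with $\ell=1$.} Here $\nabla_\sigma^2Y=-Y\sigma$, so $J$ is dropped and the third entry of Eq.~(\ref{gauge}) becomes $X_1r'/r-X_2$. We remove $A$ and $B$ by integrating for $X_1=O(r^{1/3})$ and $X_2$, after which $f$ still decays. Equation (\ref{master}) has the solution $f=r^{-2}$, and a second solution which grows. The first is removed by a constant $X_1$ with $X_2'=-X_1/r^2$. The remaining $H$ is constant and is removed by a constant $X_2$. So $u$ is pure gauge. The decay of the original $H=X_1r'/r-X_2$ shows that the total $X_2$ is $O(r^{-2/3})$, and again $X=O(r^{1/3})$.

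{\it Modes with $\ell=0$.} After $A$ is removed by $X_1=O(r^{1/3})$, the angular equation reads $(r^2H)''=0$. The solution $r^2H=l$ comes from a constant $X_1$. The solution $r^2H=1$ comes from varying $a$, which gives
\begin{equation}
u_0=(2\sigma,\ n\,l/r^2).
\end{equation}
Direct computation shows $\beta(2\sigma)=0$. When these two are subtracted $k=0$, and the radial equation $\vartheta'f'=0$ gives $f=0$.

{\it Odd modes.} Here $\eta=0$ and $k=r^2(2B\,dl\,Y^*+J\,\cL_{Y^*}\sigma)$, where $Y^*$ is the gradient of $Y$ on the unit sphere rotated through a right angle. The Codazzi equation gives $(\ell-1)(\ell+2)(J'-B)=0$. For $\ell\ge2$ this says that $k=\cL_Xh$ with $X=JY^*=O(r^{1/3})$. The mode $\ell=1$ transforms as an axial vector and is excluded by the symmetry.

It follows that $u$ is a multiple of $u_0$ plus $\cL_X(h,\Phi)$, with $X=O(r^{1/3})$ and $PX=0$. In Cartesian components on either end $\Delta_0X=O(r^{-11/3})$. By (ii), $X=e+O(1/r)$ at the near end and $X=e'+O(1/r)$ at the far end, with constant vectors $e,e'$. Conversely $P$ is invertible by (i), so each pair $(e,e')$ determines exactly one such field $X(e,e')$. Put
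\begin{equation}
K(e,e')=\cL_{X(e,e')}(h,\Phi)=O(r^{-2}).
\end{equation}
If $K(e,e')=0$ then $X$ has no radial component, so $e=e'=0$. The mode $u_0$ decays only as $1/r$ and is independent of these. Thus {\it the invariant kernel of $L$ is the direct sum of the span of $u_0$ and the space of the $K(e,e')$ with $e,e'\in V_i$.}

We also need compactly supported fields dual to this kernel. Let $\chi(l)$ equal $1$ for $l<-1$ and $0$ for $l>0$, and put $Z^0=L(0,\chi n)$. In Green's identity only the flux of the scalar component at the far end survives, and it gives
\begin{equation}\label{Z0}
(Z^0,u_0)=16\pi,\qquad (Z^0,K(e,e'))=0 .
\end{equation}
Since the pairing is nondegenerate, there are smooth invariant fields $Z(\lambda,\mu)$ of compact support, linear in $\lambda,\mu\in V_i$, such that
\begin{equation}\label{Z}
(Z(\lambda,\mu),K(e,e'))=\lambda\cdot e+\mu\cdot e'\qquad(e,e'\in V_i).
\end{equation}
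We carry these objects to the neck of charge $q_i$ by scaling, keeping the normalization (\ref{Z}) and respecting the action of ${\cal G}$. They are then denoted by $\chi_i$, $Z_i^0$ and $Z_i$.

\subsection{Superposition of necks}
Let $r_i=|x-Dp_i|$, and let $(h_i,\Phi_i)$ be the neck of charge $q_i$ centred at $Dp_i$. In analogy with the data of Brill and Lindquist \cite{BL}, we take on $\Sigma={\mathbb R}^3\setminus\{Dp_1,\dots,Dp_I\}$
\begin{equation}
h_0=W^2dx^2,\qquad W=1+\sum_i\frac{a_i^2}{4r_i^2},\qquad \Phi_0=\sum_i\Phi_i,\qquad \rho=W\min_ir_i .
\end{equation}
This metric has $I+1$ ends, on each of which it is Euclidean up to $O(r^{-2})$. Its geometry on the scale $\rho$ is bounded uniformly in $D$. Moreover ${\rm Riem}=O(\rho^{-3})$ and $d\Phi_0=O(\rho^{-2})$.

Fix $d>0$ smaller than a quarter of every $|p_i-p_j|$. In the region $r_i\le dD$, which includes the $i$th far end, write
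\begin{equation}
(h_0,\Phi_0)=(h_i,\Phi_i+C_i)+w,\qquad C_i=\sum_{j\ne i}\Phi_j(Dp_i)=O(D^{-1}).
\end{equation}
The constant $C_i$ does not enter the field equations. The other necks contribute $O(D^{-2})$ to $W=\rho/r_i$ and to the Euclidean gradient of $\Phi_0$. Hence the two parts of $w$ obey
\begin{equation}\label{w}
w^h=O(D^{-2}r_i/\rho),\qquad w^\Phi=O(D^{-2}r_i).
\end{equation}
With $W_i=1+a_i^2/4r_i^2$ we have $\Delta_{h_i}=W_i^{-2}(\Delta_0+\nabla\ln W_i\cdot\nabla)$, and $\Delta_0w^\Phi=O(D^{-5})$. So $\rho^2\Delta_{h_i}w^\Phi=O(D^{-5}r_i^2+D^{-2}/\rho)$. The other contributions to $\rho^2\cE_0$, where $\cE_0=\cE(h_0,\Phi_0)$, are of the orders of $w^h$, $w^\Phi/\rho$ and $(w^\Phi)^2$. Since $r_i\rho\le CD^2$, we obtain in this region
\begin{equation}
\rho^2\cE_0=O\big(D^{-2}(1+r_i)/\rho\big).
\end{equation}
In the rest of $\Sigma$ we have $\rho\ge dD$, $W=1+O(\rho^{-2})$ and $\Phi_0=\sum q_i/r_i+O(\rho^{-3})$, so that $\cE_0=O(\rho^{-4})$. Together these give
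\begin{equation}\label{error}
\|\cE_0\|_{2,8/3}\le CD^{-4/3}.
\end{equation}

\subsection{Solution up to finitely many constants}
All fields and constants below are ${\cal G}$-invariant. We look for a solution of the form
\begin{equation}
(h,\Phi)=(h_0,\Phi_0)+\hat u,\qquad \hat u=u+\sum_ic_i\,(0,\chi_in_i),\qquad u=(k,\eta),
\end{equation}
where the constants $c_i$ adjust the limits of $\Phi$ at the far ends. With the one-form $\xi=\beta_{h_0}(k)$ and $\cL_\xi h=2\nabla^h_{(a}\xi_{b)}$, we first solve
\begin{equation}\label{reduced}
\cF(\hat u)\equiv\cE(h,\Phi)+(\cL_\xi h,0)=\sum_iZ_i(\lambda_i,\mu_i),
\end{equation}
treating $\lambda_i,\mu_i\in V_i$ as further unknowns. We impose the side conditions
\begin{equation}\label{side}
(u,Z_i^0)=0,\qquad (u,Z_i(\lambda,\mu))=0\quad\hbox{for all }\lambda,\mu\in V_i ,
\end{equation}
with the pairing of the $i$th neck.

Write $\cF(\hat u)=\cE_0+L_D\hat u+\cN(\hat u)$, where $L_D$ is the operator (\ref{L}) for $(h_0,\Phi_0)$. We claim that for large $D$, and $u$ obeying (\ref{side}),
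\begin{equation}\label{apriori}
\|u\|_{4,2/3}+|c|+|\lambda|+|\mu|\le C\Big\|L_D\hat u-\sum_iZ_i(\lambda_i,\mu_i)\Big\|_{2,8/3}.
\end{equation}
If not, there is a sequence with $D\to\infty$ along which the left side equals $1$ and the norm on the right tends to zero. Passing to a subsequence, we may assume that $s,c,\lambda,\mu$ converge and that $u$ converges in $C^4$ on compact subsets of each neck. On the $i$th neck the limit is $O(r^{-2/3})$ and obeys
\begin{equation}
Lu+c_iZ_i^0=Z_i(\lambda_i,\mu_i).
\end{equation}
This decay allows integration by parts against the kernel of $L$. Pairing with $K(e,e')$ and using Eqs.~(\ref{Z0}) and (\ref{Z}) gives $\lambda_i=\mu_i=0$. Pairing with $u_0$ then gives $c_i=0$. So the limit lies in the kernel found in section 3.1, and Eqs.~(\ref{side}) force it to vanish.

By the local Schauder estimates there must now be points $x_D$ at which $\rho^{2/3}|u|$ stays above a positive constant, and we have just seen that $\rho(x_D)\to\infty$. Use the coordinates $x$, or the inverted coordinates if $x_D$ lies beyond a throat. Centre them at $x_D$, divide lengths by $\rho(x_D)$, and multiply the components of $u$ by $\rho(x_D)^{2/3}$. In the limit the metric is flat and the lower order terms in (\ref{L}) disappear. A subsequence converges to a nonzero field with harmonic components on ${\mathbb R}^3\setminus\Xi$, where $\Xi$ is the finite nonempty set of limiting positions of the throats. This field is bounded by $C\,{\rm dist}(\cdot,\Xi)^{-2/3}$. Its singularities are therefore removable and it decays at infinity, so it is zero. This contradiction proves (\ref{apriori}).

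The same argument applies to $P$, with no constants or side conditions, because $P$ has no decaying kernel on a neck. It gives, for one-forms $\xi$ of finite norm,
\begin{equation}\label{Pest}
\|\xi\|_{2,2/3}\le C\|P_h\xi\|_{0,8/3}
\end{equation}
for $h=h_0$, and hence also when $\|h-h_0\|_{4,2/3}$ is small.

By (i) $L_D$ has index zero, and we have added as many unknown constants as side conditions. So (\ref{apriori}) shows that the linear problem is uniquely solvable, with a uniformly bounded inverse. The remainder $\cN$ is at least quadratic, contains $\Phi$ only through its derivatives, and carries two derivatives in each term, counting those on the background. Since $\rho$ is bounded below, for small $\|\hat u\|\equiv\|u\|_{4,2/3}+|c|$ we have
\begin{equation}
\|\cN(\hat u)-\cN(\hat u')\|_{2,8/3}\le C(\|\hat u\|+\|\hat u'\|)\,\|\hat u-\hat u'\| .
\end{equation}
The contraction principle and Eq.~(\ref{error}) thus give, for large $D$, a solution of Eqs.~(\ref{reduced}) and (\ref{side}) with
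\begin{equation}\label{size}
\|\hat u\|+|\lambda|+|\mu|\le CD^{-4/3}.
\end{equation}
It is smooth, because Eq.~(\ref{reduced}) is elliptic.

For fixed $D$ this solution depends continuously on $s$. To see this, identify the manifolds for different $s$ by equivariant diffeomorphisms which are translations near the punctures and the identity near infinity. The contraction then acts on a fixed space and depends continuously on $s$.

\subsection{Balance of forces}
It remains to make $\lambda$, $\mu$ and $\xi$ vanish. Put $R=D^{1/2}$, and let $\zeta$ be a cutoff function of $r_i/R$, equal to $1$ for $r_i\le R$ (including the whole far end) and to $0$ for $r_i\ge2R$.

{\it The constants $\lambda_i$.} We pair Eq.~(\ref{reduced}) with $\zeta K$, where $K=K(e,0)$ on the $i$th neck and $e\in V_i$ is a unit vector:
\begin{equation}\label{four}
\lambda_i\cdot e=(\cE_0,\zeta K)+(L\hat u,\zeta K)+((L_D-L)\hat u,\zeta K)+(\cN(\hat u),\zeta K).
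\end{equation}
Recall that $K=O(\rho^{-2})$. By Eq.~(\ref{size}) the last term is $O(D^{-8/3})$. Since $w=O(D^{-2}\rho)$, we have $(L_D-L)\hat u=O(D^{-10/3}\rho^{-5/3})$, and the third term is $O(D^{-10/3})$. By Eq.~(\ref{Z0}) the second term equals $(u,L(\zeta K))$. Here $L(\zeta K)$ is $O(R^{-4})$ and is supported in the shell $R\le r_i\le2R$. So the second term is $O(D^{-4/3}R^{-5/3})=O(D^{-13/6})$.

In the first term we use $\cE_0=\cE'w+O(D^{-4}(1+r_i)^2\rho^{-2})$, and the remainder contributes $O(D^{-4}R)$. At the far end $w=O(1/\rho)$, so $(\cE'w,\zeta K)=(w,\cE'(\zeta K))$. Because $\cE'K=0$, this is again an integral over the shell. The metric components contribute $O(D^{-2}R^{-1})$. On the shell the scalar component of $\cE'(\zeta K)$ is
\begin{equation}
q_i\,\Delta_0\big(\zeta\,\partial_er_i^{-1}\big)+O(R^{-5}),
\end{equation}
while Taylor expansion, with $z=x-Dp_i$, gives
\begin{equation}
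\langle q_i,w^\Phi\rangle=-D^{-2}F_i\cdot z+O(D^{-3}R^2).
\end{equation}
Green's identity gives $\int_{\rm shell}z\,\Delta_0(\zeta\,\partial_er_i^{-1})\,d^3z=-4\pi e$. With the factor $-4$ in Eq.~(\ref{pair}), the first term of (\ref{four}) is therefore $-16\pi D^{-2}F_i\cdot e+O(D^{-5/2})$. Altogether,
\begin{equation}\label{lambda}
-\frac{D^2}{16\pi}\,\lambda_i=F_i(s)+O(D^{-1/6}).
\end{equation}

Let $-4\pi\tilde Q$ be the total flux of $\nabla\Phi$ through the throats towards the home end. By Eqs.~(\ref{w}) and (\ref{size}), $\tilde Q=\sum q_i(s)+O(D^{-4/3})$. The continuous map $s\mapsto(-D^2\lambda_i/16\pi;\,\tilde Q)$ thus converges uniformly to $\Gamma$, which is a local diffeomorphism at $s_*$. By the stability of the Brouwer degree it takes the value $\Gamma(s_*)$ at a point $s_D$, with $s_D\to s_*$. From now on $s=s_D$, so that
\begin{equation}
\lambda_i=0,\qquad \tilde Q=\sum q_i(s_*).
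\end{equation}

{\it The constants $\mu_i$ and the gauge.} The $\mu_i$ correspond to forces on the far mouths. Each of these is alone in its end, and we show that no further adjustment is needed. Applying $\cB$, formed with $(h,\Phi)$, to Eq.~(\ref{reduced}) gives
\begin{equation}\label{Pxi}
P_h\xi=\sum_j\cB\big(Z_j(0,\mu_j)\big).
\end{equation}
By Eq.~(\ref{Pest}), $\xi=O(|\mu|\rho^{-2/3})$. We integrate Eq.~(\ref{Pxi}) against $\zeta X$, where $X=X(0,e')$ on the $i$th neck and $e'\in V_i$ is a unit vector. By Eqs.~(\ref{bianchi}), (\ref{Z}), (\ref{w}) and (\ref{size}), the right side gives $-\mu_i\cdot e'+O(D^{-4/3}|\mu|)$.

On the left side we integrate by parts. The definition $\xi=\beta_{h_0}(k)$ shows that $\xi$ is also $O(\rho^{-5/3})$, so there is no boundary term at the far end. We are left with $\int\xi\cdot P_h(\zeta X)\,dv_h$. On the near side $X=O(1/r_i)$, so $P_{h_i}(\zeta X)$ is $O(R^{-3})$ and is supported in the shell. It contributes $O(|\mu|R^{-2/3})$. On the support of $\zeta$ we have $h-h_i=O(D^{-4/3}\rho^{-2/3})$, so $(P_h-P_{h_i})(\zeta X)=O(D^{-4/3}\rho^{-8/3})$. This contributes $O(D^{-4/3}|\mu|)$, since $\rho^{-10/3}$ is integrable.

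Taking all $i$ and $e'$, we conclude that $|\mu|\le CD^{-1/3}|\mu|$. For large $D$ this forces $\mu=0$, and then $\xi=0$ by Eqs.~(\ref{Pxi}) and (\ref{Pest}). Equation (\ref{reduced}) has become $\cE(h,\Phi)=0$.

{\it The asymptotic form.} On each end $k=O(r^{-2/3})$ and $d\Phi=O(r^{-5/3})$. The equation $\cF=0$ therefore gives $\Delta_0k_{ab}=O(r^{-10/3})$ and $\Delta_0\Phi=O(r^{-10/3})$. By (ii),
\begin{equation}
k_{ab}=\frac{m_{ab}}r+O(r^{-4/3}),\qquad \Phi={\rm const}+\frac{\rm const}r+O(r^{-4/3}),
\end{equation}
with a constant matrix $m$. The leading term of $\xi=0$ is $(m_{ab}-\frac12\tr m\,\delta_{ab})x^b=0$ for all $x$, which in three dimensions implies $m=0$. So every end is asymptotically flat in the sense of section 2. Since $\Phi$ is harmonic, Gauss's law shows that the charge at the home end is $\tilde Q$. The convergence to the necks follows from Eqs.~(\ref{w}) and (\ref{size}). This completes the proof of (A).

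\subsection{An equilibrium with arbitrary total charge}
Fix vectors with $\langle n,n\rangle=1$, $\langle n^\perp,n^\perp\rangle=-1$ and $\langle n,n^\perp\rangle=0$. We place charges $n$ at the vertices of a regular $N$-gon inscribed in the horizontal unit circle, charges $s_1n$ at the two poles $(0,0,\pm\tan\alpha)$, and a charge $s_0n+s_2n^\perp$ at the centre. The parameters are $s=(s_0,s_1,s_2,\alpha)$. All charges are timelike if $s_1\ne0$ and $|s_2|<|s_0|$.

The group ${\cal G}=D_{Nh}$ has at least two mirror planes through each point. The space $V_i$ is zero at the centre, the radial line at a vertex, and the vertical line at a pole. By Eq.~(\ref{force}) the components of $\Gamma$ are
\begin{align}
F_{\rm vertex}&=s_0+\kappa_N+2s_1\cos^3\alpha,\qquad \kappa_N=\frac14\sum_{j=1}^{N-1}\frac1{\sin(\pi j/N)},\\
F_{\rm pole}&=s_1\cot^2\alpha\,\left(s_0+N\sin^3\alpha+\tfrac14s_1\right),\\
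\textstyle\sum q_i&=(s_0+N+2s_1)\,n+s_2\,n^\perp .
\end{align}
The forces do not depend on $s_2$. We ask that the $n$ component of the total charge, the force on a pole and the force on a vertex all vanish. Solving these conditions in turn gives
\begin{equation}\label{s0s1}
s_1=-\frac{4N}7(1-\sin^3\alpha),\qquad s_0=-\frac N7(8\sin^3\alpha-1),
\end{equation}
\begin{equation}\label{alpha}
g(\alpha)\equiv(1-\sin^3\alpha)(1-\cos^3\alpha)=\frac78\left(1-\frac{\kappa_N}N\right).
\end{equation}
For $\pi/3\le\alpha<\pi/2$ we have $\cos\alpha<\sin\alpha$, and hence
\begin{equation}
g'=3\sin\alpha\cos\alpha\left[\cos\alpha\,(1-\sin^3\alpha)-\sin\alpha\,(1-\cos^3\alpha)\right]<0 .
\end{equation}
Also $g(\pi/3)=\frac78(1-3\sqrt3/8)$ and $g(\pi/2)=0$. So Eq.~(\ref{alpha}) has a simple root in $(\pi/3,\pi/2)$ whenever $3\sqrt3/8<\kappa_N/N<1$.

We take $N=100$. On $(0,\pi/2]$ one has $1/y\le1/\sin y\le1/y+1/2$. The harmonic sums obey $\ln m+\frac12<\sum_{j\le m}1/j\le\ln m+1$. Therefore
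\begin{equation}
0.69<\frac{\ln49+\frac12}{2\pi}<\frac{\kappa_{100}}{100}<\frac{\ln50+1}{2\pi}+\frac18<0.91 ,
\end{equation}
while $3\sqrt3/8<0.65$. The root exists, and Eq.~(\ref{s0s1}) gives $s_1\ne0$ and $|s_0|>100(3\sqrt3-1)/7>59$. The eliminations of $s_0$ and $s_1$ were linear with nonzero coefficients, and $g'\ne0$, so the derivative of $\Gamma$ is invertible. We have thus found a nondegenerate equilibrium of $103$ points with
\begin{equation}\label{total}
\sum q_i=s_2\,n^\perp\qquad\hbox{for each }|s_2|\le59 .
\end{equation}

At $s_2=0$ the total charge is zero. By the inverse function theorem every sufficiently small vector is the total charge of a nondegenerate equilibrium, and by (A) it is the charge of a regular wormhole. The scaling $h\to a^2h$ preserves Eqs.~(\ref{sigma}) and multiplies $Q$ by $a$, so every vector $Q$ occurs. Combining this with section 2, we arrive at our main result.

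\medskip
\noindent (B) {\it For every $\omega<-3/2$ and all real $M$ and $S$, the vacuum BD theory has a regular wormhole with mass $M$ and scalar charge $S$ at its home end. A wormhole which is both regular and viable exists if and only if $\omega<-3/2$ and $\omega\ne-2$, and then it exists for every $M>0$.}

\section{Usability}
We now apply the criteria of \cite{MT} to a passage through one of the vertex mouths. For numerical values we take $\omega\le-5\times10^4$, as in \cite{BS}. Then $0<\gamma-1<2.1\times10^{-5}$, consistent with the Cassini value $(2.1\pm2.3)\times10^{-5}$ \cite{Cas}.

\subsection{Throat radius}
For $\omega<-2$ we have $b>1$, and we may choose $n=(b,1)/\sqrt{b^2-1}$ in section 3.5. By Eq.~(\ref{Qstar}) the charge of a viable solution is then a multiple of $n^\perp$. After scaling by $a$, Eq.~(\ref{total}) provides a viable wormhole of mass $M$ whenever
\begin{equation}
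a\ge\frac M{59}\sqrt{\frac{2\omega+3}{2\omega+4}} .
\end{equation}
In particular $a=1$ km is allowed for every $0<M\le30M_\odot$, and we use this value below.

On a neck with direction $n$ one has $e^{2U}=\varphi$. By (A), as $D\to\infty$ the spacetime around a vertex mouth therefore converges, in $C^4$ on compact sets, to
\begin{equation}\label{limit}
ds^2=-dt^2+e^{-2\nu\vartheta}\left[dl^2+(l^2+a^2)\sigma\right],\qquad \nu=\sqrt{\frac2{|\omega+2|}}<0.0064 ,
\end{equation}
where $\vartheta={\rm arccot}(l/a)\in(0,\pi)$. The areal radius ${\cal R}=e^{-\nu\vartheta}\sqrt{l^2+a^2}$ has its minimum between $0.97a$ and $a$. Thus the size of this throat is not tied to the mass.

\subsection{Tidal forces}
For a human traveler the tidal components of the curvature should not exceed about $10^{-16}\,{\rm m}^{-2}$ \cite{MT}. In the metric (\ref{limit}) $g_{00}$ is constant, so the radial tidal component vanishes. Let $y$ be proper radial distance. Then $d{\cal R}/dy=(l+\nu a)/\sqrt{l^2+a^2}$, and the lateral component for radial motion with speed $v$ is
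\begin{equation}
\frac{v^2}{1-v^2}\left|\frac1{\cal R}\frac{d^2{\cal R}}{dy^2}\right|
=\frac{v^2}{1-v^2}\,e^{2\nu\vartheta}\,\frac{|a^2-\nu al|}{(l^2+a^2)^2}
\le\frac{1.05\,v^2}{(1-v^2)\,a^2}.
\end{equation}
For $v\le1$ km/s this is less than $1.2\times10^{-17}\,{\rm m}^{-2}$.

\subsection{Acceleration and journey time}
Place the stations at $l=\pm100a$. There $|1-(d{\cal R}/dy)^2|<3\times10^{-4}$, so space is nearly flat, and in the metric (\ref{limit}) the stations feel no gravity. They are less than $200$ km apart. A traveler who accelerates at $5\,{\rm m/s^2}$ for half the distance, and brakes equally for the other half, stays below $1$ km/s. The trip takes less than seven minutes by the clocks of both the traveler and the stations.

Each of these bounds holds strictly and involves at most two derivatives of the metric on a compact set. They therefore hold for the same path in the exact solution once $D$ is large enough.

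\section{Discussion}
The range $\omega<-3/2$, $\omega\ne-2$ was obtained in \cite{BS} as the condition for a throat in a spherical solution. If a regular far side is also required, two ends suffice only for $-2<\omega<-3/2$. We have shown that with more ends the whole range is realized by geodesically complete solutions, and that it is the exact range with no assumption of symmetry. Equations (\ref{sigma}) also describe general relativity with a phantom scalar. So the inequality between mass and charge of \cite{Y} has no counterpart at a single end of a general static wormhole; for instance, an end can have positive mass and no scalar charge.

The very large mass found necessary in \cite{BS} is due to the gradient of the redshift near the throat. In the solutions of section 4 the mass is carried, as $D\to\infty$, entirely by the central mouth, and the traveler uses another mouth. A solar mass is then compatible with a comfortable passage.

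The method also gives regular wormholes with any number of ends from four upwards, odd numbers included. If the total charge is not prescribed, it can be omitted from $\Gamma$ in section 3.4. An $N$-gon of charges $n$ with a central charge $s_0n$ then has the single condition $s_0+\kappa_N=0$, and yields $N+2$ ends for each $N\ge2$. We do not know the least number of ends of a viable wormhole with $\omega<-2$; it lies between $3$ and $104$.

The results have several limitations. We have not estimated how large $D$ must be. Viability refers to the $1/r$ field, which dominates only far outside the whole cluster of mouths, and the higher multipoles are not those of a spherical star. The journey of section 4 runs between stations on the two sides of one throat, and it leads to another asymptotic region rather than to a distant part of our own. The scalar field is a ghost for $\omega<-3/2$, which by section 2 cannot be avoided. Finally, we have not studied stability. A single neck is linearly unstable \cite{GGS}, and we expect the same of these solutions.

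\begin{thebibliography}{99}
\bibitem{MT} M. S. Morris and K. S. Thorne, {\it Am. J. Phys.} {\bf 56}, 395 (1988).
\bibitem{BD} C. Brans and R. H. Dicke, {\it Phys. Rev.} {\bf 124}, 925 (1961); C. H. Brans, {\it Phys. Rev.} {\bf 125}, 2194 (1962).
\bibitem{AL} A. G. Agnese and M. La Camera, {\it Phys. Rev. D} {\bf 51}, 2011 (1995).
\bibitem{NIE} K. K. Nandi, A. Islam and J. Evans, {\it Phys. Rev. D} {\bf 55}, 2497 (1997).
\bibitem{BS} A. Bhadra and K. Sarkar, {\it Wormholes in vacuum Brans-Dicke theory}, gr-qc/0503004.
\bibitem{BSS} K. A. Bronnikov, M. V. Skvortsova and A. A. Starobinsky, {\it Notes on wormhole existence in scalar-tensor and $F(R)$ gravity}, arXiv:1005.3262.
\bibitem{FHB} V. Faraoni, F. Hammad and S. D. Belknap-Keet, {\it Revisiting the Brans solutions of scalar-tensor gravity}, arXiv:1609.02783.
\bibitem{EB} H. G. Ellis, {\it J. Math. Phys.} {\bf 14}, 104 (1973); K. A. Bronnikov, {\it Acta Phys. Pol. B} {\bf 4}, 251 (1973).
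\bibitem{BILN} A. Bhattacharya, R. Izmailov, E. Laserra and K. K. Nandi, {\it A nonsingular Brans wormhole: an analogue to naked black holes}, arXiv:1107.5994.
\bibitem{Y} S. Yazadjiev, {\it Uniqueness theorem for static wormholes in Einstein-phantom scalar field theory}, arXiv:1707.03654.
\bibitem{NMT} M. Nozawa, U. Miyamoto and T. Torii, {\it Wormrings in five dimensions}, arXiv:2612.38315.
\bibitem{Cas} B. Bertotti, L. Iess and P. Tortora, {\it Nature} {\bf 425}, 374 (2003).
\bibitem{Cl} G. Cl\'ement, {\it Axisymmetric multiwormholes revisited}, arXiv:1511.06249.
\bibitem{EKS} A. I. Egorov, P. E. Kashargin and S. V. Sushkov, {\it Scalar multi-wormholes}, arXiv:1603.09552.
\bibitem{Mak} Y. Makita, K. Izumi, D. Yoshida and K. Uemichi, {\it Multi-sheet wormholes in the gravitational soliton formalism}, arXiv:2505.16361; Y. Makita, K. Izumi and D. Yoshida, {\it Charged multi-sheet wormhole solutions}, arXiv:2605.22799.
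\bibitem{Kap} N. Kapouleas, {\it Ann. Math.} {\bf 131}, 239 (1990).
\bibitem{Tr} M. Traizet, {\it J. Diff. Geom.} {\bf 60}, 103 (2002).
\bibitem{IMP} J. Isenberg, R. Mazzeo and D. Pollack, {\it Commun. Math. Phys.} {\bf 231}, 529 (2002) [gr-qc/0109045].
\bibitem{Pet} P. Petersen, {\it Riemannian Geometry}, 3rd ed. (Springer, 2016).
\bibitem{BrS} K. A. Bronnikov and A. A. Starobinsky, {\it JETP Lett.} {\bf 85}, 1 (2007) [gr-qc/0612032].
\bibitem{lin} R. Bartnik, {\it Commun. Pure Appl. Math.} {\bf 39}, 661 (1986); J. M. Lee and T. H. Parker, {\it Bull. Am. Math. Soc.} {\bf 17}, 37 (1987).
\bibitem{DeT} D. M. DeTurck, {\it Invent. Math.} {\bf 65}, 179 (1981); O. Biquard, {\it Ast\'erisque} {\bf 265} (2000).
\bibitem{RW} T. Regge and J. A. Wheeler, {\it Phys. Rev.} {\bf 108}, 1063 (1957).
\bibitem{BL} D. R. Brill and R. W. Lindquist, {\it Phys. Rev.} {\bf 131}, 471 (1963).
\bibitem{GGS} J. A. Gonz\'alez, F. S. Guzm\'an and O. Sarbach, {\it Class. Quantum Grav.} {\bf 26}, 015010 (2009).
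\end{thebibliography}
\end{document}
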